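# There are only finitely many shifted partition identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1987 Andrews asked which sets $S,T$ satisfy $p(S,n)=p(T,n-1)$. We prove that, up to dilation, there are only finitely many identities $p(S,n)=p(T,n-a)$, over all shifts $a$ and all sets of positive integers. We also prove that the three-term identities between theta quotients, of all levels together, lie in finitely many linear families. This gives finiteness for periodic shiftless and colored identities, and for three-term eta identities.

## 1. Introduction

Let $p(S,n)$ count the partitions of $n$ with parts in $S$. A *shifted identity* is a triple $(S,T,a)$, with $a\ge1$, such that $p(S,n)=p(T,n-a)$ for all $n\geq1$. Equivalently, as in [GY, (1.1)],
$$\prod_{s\in S}\frac1{1-q^s}-q^a\prod_{t\in T}\frac1{1-q^t}=1.\tag{1}$$
The *trivial* identity has $S=T=\{a\}$. A *shiftless identity* says that $p(S,n)=p(T,n)$ with exactly one exception. We count identities up to *dilation* $q\mapsto q^k$.

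**Previous results.** Andrews [An] found two nontrivial identities with $a=1$ and asked whether there are more. Kalvade [Ka] found six more, Alladi [Al] studied variants with distinct parts, and Garvan [Ga] found 59 more by computer. Garvan and Yesilyurt [GY] found further shifted and shiftless identities. They derived almost all known ones from a theta identity of Jacobi, and observed that their direct construction gives nothing beyond modulus 82.

For a fixed modulus, Alwaise et al. [A+] give a criterion for distinct-part identities. For a fixed level, Hemmecke and Radu [HR] compute all relations among eta functions. I know of no earlier finiteness theorem for these identities that is uniform in the modulus, or that allows nonperiodic sets.

**New results.**

**Theorem A.** *Up to dilation, (1) has only finitely many solutions $(S,T,a)$. No periodicity is assumed.*

For periodic $\varepsilon:\mathbb Z\to\mathbb Z$ put $P_\varepsilon=\prod_{n\ge1}(1-q^n)^{\varepsilon(n)}$. If $\varepsilon$ is an even function, call $P_\varepsilon$ a *theta quotient*. A *three-term identity* is an identity
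$$c\,q^aP_\varepsilon+c'q^{a'}P_{\varepsilon'}=1\qquad(c,c'\in\mathbb C^*,\ a,a'\in\mathbb Z)\tag{2}$$
between theta quotients, with nonconstant summands. There are infinitely many, because Jacobi's identity has free parameters.

For $0<x<1$ put $\theta(x)=(p^x;p)_\infty(p^{1-x};p)_\infty$. A *family* is an identity
$$c\,p^y\prod_{j=1}^r\theta(x_j)^{n_j}+c'p^{y'}\prod_{j=1}^r\theta(x_j)^{n'_j}=1\qquad(0<p<1)\tag{3}$$
with fixed $c,c'\in\mathbb C^*$ and $n_j,n_j'\in\mathbb Z$, valid at all points $(x,y,y')$ of a rational affine subspace that satisfy $0<x_j<1/2$. The subspace may be a point.

**Theorem B.** *(i) There is an absolute constant $K_0$ such that every three-term identity satisfies*
$$\sum_{s\bmod M}\big(\varepsilon(s)^2+\varepsilon'(s)^2\big)\le K_0,$$
*where $M$ is the least common period of $\varepsilon,\varepsilon'$.*

*(ii) Finitely many families contain all three-term identities, with $p=q^{2M}$.*

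*(iii) Up to dilation, there are only finitely many three-term identities between eta quotients $\prod_d(q^d;q^d)_\infty^{r_d}$.*

For a nonzero periodic $u:\mathbb Z\to\mathbb Z_{\ge0}$, let $p_u(n)$ count partitions in which the part $k$ comes in $u(k)$ colors. Let $D_u(n)$ count those with distinct colored parts.

**Theorem C.** *Up to dilation, only finitely many $(u,u',a,c)$ with $u\ne u'$, $a\in\mathbb Z$ and $c>0$ satisfy $p_u(n)=c\,p_{u'}(n-a)$ for all large $n$. The same holds for $D_u(n)=c\,D_{u'}(n-a)$.*

Theorem C covers all shiftless identities between unions of residue classes. The proofs do not produce the finite lists. In particular, Theorem A does not exclude finitely many nontrivial nonperiodic solutions.

**Method.** Sandon and Zanello [SZ, Lemma 2.2], extending work of Warnaar and Kim, turn a partition identity into a matching between tuples $(\nu_i;d_i)$ with equal values of
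$$\sum_i \Big(C_i|\nu_i|+C_i\tbinom{d_i}{2}+A_id_i\Big).$$
They use this to prove identities, and we use it to limit them. The values are linear in the residues $A_i$, so a matching persists on a linear space of residues (§3). Positivity forbids such a deformation (§4). To apply this we first bound the number of variables (§2). For arbitrary sets there is no triple product, and §5 carries out the deformation argument with positive definite functions instead.

Constants implied by $\ll$ are absolute.

## 2. Proof of Theorem B(i)

Let $B$ be the 1-periodic function equal to $x^2-x+\frac16$ on $[0,1]$. With $p=e^{-t}$ and $Q=e^{-4\pi^2/t}$, the classical transformation formulas are
$$\begin{aligned}p^{B(x)/2}\theta(x)&=2\sin(\pi x)\,Q^{1/12}(e^{2\pi ix}Q;Q)_\infty(e^{-2\pi ix}Q;Q)_\infty,\\ p^{1/24}(p;p)_\infty&=\sqrt{2\pi/t}\;Q^{1/24}(Q;Q)_\infty.\end{aligned}\tag{4}$$

**Lemma 1.** *Suppose (3) holds with $0<x_j<1$, with $n_j,n'_j\in\frac12\mathbb Z$, and with extra factors $(p;p)_\infty^k$ and $(p;p)_\infty^{k'}$ in the two summands, where $k,k'\in\mathbb Z$. Then $k=k'=0$, $y=\frac12\sum n_jB(x_j)$ and $y'=\frac12\sum n'_jB(x_j)$.*

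*Proof.* By (4), each of the three terms has the form $t^{-k/2}e^{-\gamma t}U$, where $U$ is a nonzero convergent Laurent series in $Q^{1/24}$. Distinct functions $t^{-k/2}e^{-\gamma t}$ are linearly independent over such series. Indeed, the coefficient of the lowest power of $Q$ in a relation would be a nonzero Laurent series in $\sqrt t$ that is exponentially small as $t\to0$.

So no pair $(k,\gamma)$ occurs in just one term. All three pairs therefore equal $(0,0)$, the pair of the constant term. ∎

Fix an identity (2). With $p=q^M$ we have $P_\varepsilon=(p;p)_\infty^{\varepsilon(0)}\prod_{0<s<M}\theta(s/M)^{\varepsilon(s)/2}$. For $\xi\in\{\varepsilon,\varepsilon',\varepsilon-\varepsilon'\}$ and $\alpha\in\mathbb Z/M$, put
$$\Phi_\xi(\alpha)=\frac14\sum_{s\bmod M}\xi(s)B(\alpha s/M),\qquad \hat\xi(\alpha)=\sum_{s\bmod M}\xi(s)e^{2\pi i\alpha s/M},\qquad d(\alpha)=\gcd(\alpha,M).$$
Lemma 1 gives $\varepsilon(0)=\varepsilon'(0)=0$, $a=M\Phi_\varepsilon(1)$ and $a'=M\Phi_{\varepsilon'}(1)$. Since the summands are nonconstant, all three $\xi$ are nonzero. The Fourier series of $B$ and Möbius inversion give
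$$\hat\xi(\alpha)=4\pi^2\sum_{n\ge1}\frac{\mu(n)}{n^2}\Phi_\xi(n\alpha).\tag{5}$$

Let $F(\tau)$ be the first summand of (2) at $q=e^{2\pi i\tau/M}$. Then $|F|=|c|\prod_{0<s<M}|g_{(s/M,0)}|^{\varepsilon(s)/2}$, where the $g_v$ are Siegel functions. For $v\in\mathbb Q^2\setminus\mathbb Z^2$ and $\gamma\in SL_2(\mathbb Z)$, they satisfy $|g_v(\gamma\tau)|=|g_{v\gamma}(\tau)|$, and $\log|g_v(\tau)|=-\pi B(v_1)\operatorname{Im}\tau+O(1)$ as $\operatorname{Im}\tau\to\infty$ [KL, Ch. 2]. So if $\gamma$ has upper left entry $\alpha$, then
$$\log|F(\gamma\tau)|=-2\pi\Phi_\varepsilon(\alpha)\operatorname{Im}\tau+O(1).$$
The same holds for $1-F$ with $\varepsilon'$. Hence $(\Phi_\varepsilon(\alpha),\Phi_{\varepsilon'}(\alpha))$ is one of
$$(m,0),\quad(0,m),\quad(-m,-m),\qquad\text{where } m=m(\alpha)\ge0.$$
If $m>0$, we say that $\alpha$ has *type* $0$, $1$ or $\infty$ respectively. The type is the limit of $F(\gamma\tau)$. On each type one $\Phi_\xi$ vanishes, so by (5) at least two types occur.

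**Lemma 2.** *If $\alpha,\beta$ have different types, then $m(\alpha)m(\beta)\le\gcd(\alpha,\beta,M)^2$.*

*Proof.* Since $F$ omits $0$ and $1$, we have $F=\lambda\circ w$, where $\lambda$ is the modular function and $w:\mathbb H\to\mathbb H$ is holomorphic.

Let $\gamma$ have upper left entry $\alpha$. For large $Y$, the connected set $w(\gamma\{\operatorname{Im}\tau>Y\})$ lies in one horodisc $\sigma\{\operatorname{Im}\tau>1\}$ with $\sigma\in SL_2(\mathbb Z)$. At the cusp $\sigma\infty$, the function $\lambda$ tends to the type of $\alpha$. Comparing rates of decay gives
$$\operatorname{Im}\sigma^{-1}w(\gamma\tau)=2m(\alpha)\operatorname{Im}\tau+O(1)\qquad(\operatorname{Im}\tau\to\infty).$$
The left side is positive and harmonic on $\mathbb H$. By the Herglotz representation, it is at least $2m(\alpha)\operatorname{Im}\tau$ everywhere. Thus $w$ maps $\gamma\{\operatorname{Im}\tau>1/(2m(\alpha))\}$ into $\sigma\{\operatorname{Im}\tau>1\}$.

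The latter horodiscs are disjoint for distinct cusps. So if $\gamma'$ has upper left entry $\beta$, the source horodiscs for $\gamma$ and $\gamma'$ are disjoint. This says that $4m(\alpha)m(\beta)\le\Delta^2$, where $\Delta$ is the determinant of the first columns of $\gamma,\gamma'$.

It remains to arrange $|\Delta|\le2g$, where $g=\gcd(\alpha,\beta,M)$. Choose positive representatives with $\gcd(\alpha,\beta)=g$. Complete $v=(\alpha,\beta)/g$ to a basis $v,v'$ of $\mathbb Z^2$, and put $(z,z')=\delta v'+kv$. Choose $\delta\in\{1,2\}$ and $k\bmod2$ so that $z,z'$ are odd. For each odd prime dividing $\alpha\beta$, at most two residues of $k$ make $zz'$ divisible by that prime. So we can make $zz'$ coprime to $\alpha\beta$. The columns $(\alpha,z)$ and $(\beta,z')$ then give $|\Delta|=\delta g$. ∎

The numbers $\hat\xi(\alpha)$ with $d(\alpha)=d$ are the Galois conjugates of $\hat\xi(d)$. Call $d\mid M$ *minimal for $\xi$* if $\hat\xi(d)\neq0$ and $\hat\xi$ vanishes at every proper divisor of $d$.

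**Lemma 3.** *If $d$ is minimal for $\xi$, then $|\hat\xi(\alpha)|\ge d$ for some $\alpha$ with $d(\alpha)=d$.*

*Proof.* Put $n=M/d$. For each prime power $\ell^i>1$ dividing $d$, the polynomial $\sum_{0\le s<M}\xi(s)z^s$ is divisible by the cyclotomic polynomial of order $n\ell^i$. The resultant of the cyclotomic polynomials of orders $n\ell^i$ and $n$ is $\pm\ell^{\varphi(n)}$ [Ap]. So the norm of $\hat\xi(d)$ from $\mathbb Q(e^{2\pi i/n})$ is a nonzero multiple of $d^{\varphi(n)}$. ∎

For a positive fraction in lowest terms put $H(b/b')=bb'$. Then $H$ is submultiplicative, and $\sum_{x\in\mathbb Q_{>0}}H(x)^{-\sigma}<\infty$ for $\sigma>1$. Put $\rho(\alpha)=m(\alpha)/d(\alpha)$. Lemma 2 says that, for different types,
$$\rho(\alpha)\rho(\beta)\,H\big(d(\alpha)/d(\beta)\big)\le1.\tag{6}$$
Let $\rho_\xi(d)=\max_{d(\alpha)=d}|\Phi_\xi(\alpha)|/d$, with value $0$ if $d\nmid M$. Group the terms of (5) by $k=\gcd(n,M/d)$. Lemma 3 then gives
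$$1\ll\sum_{k\ge1}\frac{\rho_\xi(dk)}{k}\qquad(d\text{ minimal for }\xi).\tag{7}$$

Rank the types by their maximum of $\rho$. Let the two largest maxima be $R\ge r>0$, attained at residues with $d(\alpha)=d_1$ and $d(\alpha)=d_2$. Let $\xi$ be the function for which $\Phi_\xi$ vanishes on the top type. By (6),
$$\rho_\xi(n)\le\min\Big(r,\frac1{rH(n/d_1)}\Big)\le r^{1/3}H(n/d_1)^{-1/3}.$$
Hölder's inequality with exponents $6/5$ and $6$ gives $\sum_kk^{-1}H(dk/d_1)^{-1/3}\ll1$. So (7) forces $r\gg1$, and then (6) gives $H(d_1/d_2)\ll1$. Comparing any residue with one of the two maximizers in (6), we obtain
$$\rho(\alpha)\ll H\big(d(\alpha)/d_1\big)^{-1}\qquad\text{for all }\alpha.\tag{8}$$

Now let $d$ be minimal for $\varepsilon$ or $\varepsilon'$. Since $kH(dk/d_1)\ge H(d/d_1)$, formulas (7), (8) and Cauchy–Schwarz give
$$1\ll H(d/d_1)^{-1/3}\sum_k\big(kH(dk/d_1)\big)^{-2/3}\ll H(d/d_1)^{-1/3}.$$
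Hence $d_1\mid Ld$ for an absolute integer $L$. These $d$ have greatest common divisor 1, because $M$ is the least common period. So $d_1\mid L$, and (8) gives $m(\alpha)\ll d_1\ll1$. By (5), $\hat\varepsilon$ and $\hat\varepsilon'$ are bounded by an absolute constant. Parseval's identity proves (i). ∎

## 3. The lattice model: proof of Theorem B(ii), (iii)

**Proposition 4.** *Fix $n,n'\in\mathbb Z^r$. The solutions of (3) with $0<x_j<1/2$ and nonconstant summands lie in finitely many families. If $x$ and $x+v$ occur in the same family, then*
$$\sum n_jv_j^2=\sum n'_jv_j^2=0.\tag{9}$$

*Proof.* By Lemma 1, the points $(x,y,y')$ lie in a box $\mathcal B=[0,\frac12]^r\times[-Y,Y]^2$.

Clear denominators in (3) and move all terms to the left. As in [SZ], expand each factor by the triple product, which is the generating function form of Warnaar's bijection:
$$\theta(x)=\sum_{\nu\text{ a partition},\ d\in\mathbb Z}(-1)^dp^{|\nu|+\binom d2+dx}.$$
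The identity becomes $\sum_\omega c_\omega p^{L_\omega(x,y,y')}=0$. Here $\omega$ runs over the tuples $(\nu_i;d_i)$ of the three terms, $c_\omega\in\{\pm c,\pm c',\pm1\}$, and $L_\omega$ is affine with integer coefficients. The identity holds exactly when the $c_\omega$ sum to zero on each level set of $\omega\mapsto L_\omega$. These level sets are finite.

For each $X$, the set $\Omega_X=\{\omega:\min_{\mathcal B}L_\omega\le X\}$ is finite. Consider a collection of disjoint blocks in $\Omega_X$ that covers every $\omega$ with $\max_{\mathcal B}L_\omega\le X$. Require that on each block the $L_\omega$ agree and the $c_\omega$ sum to zero. This defines a product $A\times V\subset\mathbb R^{r+2}\times\mathbb C^2$ of affine subspaces, with $A$ rational. Let $Z_X$ be the union of these finitely many products.

Every solution lies in $Z_X$: take as blocks its level sets of value at most $X$. Conversely, a point of $Z=\bigcap_XZ_X$ with $0<x_j<1/2$ satisfies (3), because each of its level sets is a union of blocks once $X$ is large.

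By the Hilbert basis theorem, $Z$ is an intersection of finitely many $Z_X$. So $Z$ is a finite union of products $A\times V$. If such a product contains a solution with nonconstant summands, then $V$ is a point, since these summands are linearly independent. This gives the families.

By Lemma 1, $y=\frac12\sum n_jB(x_j)$ along any segment in a family, and likewise for $y'$. Differentiating twice gives (9). ∎

Given (2), list the $s_1,\dots,s_r\in(0,M)$ at which $\varepsilon$ or $\varepsilon'$ is nonzero. Since $\varepsilon(0)=\varepsilon'(0)=0$, identity (2) is (3) with
$$p=q^{2M},\qquad x_j=\frac{s_j}{2M},\qquad n_j=\varepsilon(s_j),\qquad n'_j=\varepsilon'(s_j).\tag{10}$$
By (i) there are finitely many $(r,n,n')$, so (ii) follows.

For (iii), undo any dilation so that $\gcd(M,s_1,\dots,s_r)=1$. (A common divisor also divides $a$ and $a'$, as one sees by separating the exponents in (2) into residue classes.) For eta quotients, $\varepsilon$ and $\varepsilon'$ are invariant under $(\mathbb Z/M)^\times$. So (i) gives $\varphi(M/d(s_j))\le K_0$ for all $j$. Hence $M$, which is the least common multiple of the $M/d(s_j)$, is bounded. This leaves finitely many $\varepsilon,\varepsilon'$, and they determine $a,a',c,c'$. ∎

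## 4. Proof of Theorem C

**Lemma 5.** *Let $\varepsilon,\varepsilon'$ be periodic with negative means, and let $c>0$. Suppose $P_\varepsilon-cq^aP_{\varepsilon'}=R(q)$ is a nonzero Laurent polynomial. Then $\varepsilon,\varepsilon'$ are even and $R$ is a monomial.*

*Proof.* For $\xi$ of period $M$ and mean $\bar\xi$, the Mellin transform of $-\log P_\xi(e^{-t})$ is $\Gamma(s)\zeta(s+1)\sum\xi(n)n^{-s}$. Hence, as $t\to0^+$,
$$\log P_\xi(e^{-t})\sim-\frac{\pi^2\bar\xi}{6t}+\beta\log t+\sum_{k\ge0}b_kt^k,$$
where, for even $k\ge2$,
$$b_k=\frac{\zeta(1-k)M^k}{(k+1)!}\sum_{s=1}^M\xi(s)B_{k+1}(s/M).$$
Suppose $\xi$ is not even, and insert the sine series of the Bernoulli polynomial $B_{k+1}$. The least $n\ge1$ with $\sum_s\xi(s)\sin(2\pi ns/M)\ne0$ dominates, so $|b_k|\ge(k-1)!\,C^{-k}$ for large even $k$. Thus convergence of $\sum b_kt^k$ near $0$ forces $\xi$ to be even.

The ratio $W=P_\varepsilon/(cq^aP_{\varepsilon'})$ is $1+O(e^{-\delta/t})$ for some $\delta>0$. So $\varepsilon-\varepsilon'$ is even. By (4), $W=t^{-\kappa}e^{-\gamma t}U$, where $U$ is a Laurent series in a positive power of $e^{-1/t}$. The estimate for $W$ forces $\kappa=\gamma=0$.

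Now $cq^aP_{\varepsilon'}=R/(U-1)$, so the series $\sum b_kt^k$ for $\varepsilon'$ converges. Hence $\varepsilon'$ is even, and so is $\varepsilon$. Applying (4) to $P_{\varepsilon'}$ shows that $R(e^{-t})=Ct^{-\kappa'}e^{-\gamma't}$ up to an exponentially small error. By analyticity this equality is exact, so $R$ is a monomial. ∎

*Unrestricted parts.* Take $\varepsilon=-u$ and $\varepsilon'=-u'$. Since $u\ne u'$, we have $R\neq0$. Dividing by the monomial $R$ gives a three-term identity. In (10), all $n_j,n'_j\le0$ and $n_j+n'_j<0$. So (9) forces $v=0$. Each of the finitely many families therefore contains at most one such identity, up to dilation.

*Distinct parts.* Take $\varepsilon(n)=u(n/2)-u(n)$, where $u(n/2)=0$ for odd $n$, and define $\varepsilon'$ likewise. The mean of $\varepsilon$ is $-\bar u/2$, so we again get a three-term identity.

Suppose $\sum u(k)q^k$ has a pole at a root of unity of order $n$, with $n$ maximal under divisibility. Then $\sum\varepsilon(k)q^k$ has a pole at a root of unity of order $2n$. Thus $u$ has period $M/2$, and
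$$\varepsilon(s)=\tfrac12\sum_{2s'\equiv s\ (M)}u(s')-u(s),\qquad\sum_{s\bmod M}u(s)=-2\sum_{s\bmod M}\varepsilon(s)\le2K_0.$$
The same holds for $u'$.

Enlarge the list $s_j$ in (10) to consist of all nonzero residues $s$ and $2s$ with $u(s)+u'(s)>0$. Its length is bounded. So there are finitely many patterns, where a pattern records the values of $u,u',\varepsilon,\varepsilon'$ on the list and the relations $2x_k=x_j$, $2x_k=x_j+\frac12$ and $2x_k=\frac12$.

For two identities with the same pattern and in the same family, these relations give $v_j=2v_k$ or $v_k=0$. Then (9) reads
$$0=\sum_ku(s_k)\big(\tfrac12(2v_k)^2-v_k^2\big)=\sum_ku(s_k)v_k^2,$$
and likewise for $u'$. Again $v=0$. ∎

## 5. Arbitrary sets: proof of Theorem A

### 5.1. A positive definite function

The function
$$J(w)=16w\prod_{n\ge1}\Big(\frac{1+w^{2n}}{1-w^{2n-1}}\Big)^8$$
is $-\lambda$ at the nome $-w$. It has positive coefficients, and it is a covering map from the punctured unit disc onto $\mathbb C\setminus\{0,-1\}$. This gives the classical subordination principle: if $g$ is holomorphic in the unit disc $\mathbb D$, omits $-1$, and vanishes exactly at $0$, then $g=J\circ w$ for a holomorphic $w:\mathbb D\to\mathbb D$ vanishing exactly at $0$.

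For a solution of (1), apply this to $g=q^a\prod_T(1-q^t)^{-1}$. By Schwarz's lemma, $w=q^ae^{-h}$ with $\operatorname{Re}h>0$. Let $\psi(z)=-\log(16J^{-1}(z)/z)\in z\mathbb R[[z]]$. Then
$$h=\sum_nh_nq^n=\log16-\sum_{t\in T}\sum_{k\ge1}\frac{q^{kt}}k+\psi(g).\tag{11}$$
Put $\phi(0)=2\log16$ and $\phi(\pm n)=h_n$ for $n>0$. By Herglotz's theorem, $\phi$ is positive definite. So $\phi(m-n)=\langle v_m,v_n\rangle$ for vectors $v_n$ in a real Hilbert space.

Evaluating $|g|\le J(|q|^a)$ at $q=e^{-1/a}$ gives
$$\prod_{t\in T}(1-e^{-t/a})^{-1}\le eJ(1/e).\tag{12}$$

**Lemma 6.** *For a nontrivial solution, $v_0$ lies in the closed span of $v_1,v_2,\dots$.*

*Proof.* By Szegő's theorem [Si, Ch. 2], the squared distance from $v_0$ to this span is the geometric mean of $2\operatorname{Re}h$ on the unit circle. Suppose it is positive. Then $\log(1-|w|)$ is integrable on the circle.

Writing $\mathcal P$ for the Poisson integral, we have
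$$1-|w|\ge\mathcal P[1-|w|]\ge\exp\mathcal P[\log(1-|w|)].$$
So $-\log(1-|w|^2)$ has bounded circular means. Its Laplacian is $4|w'|^2/(1-|w|^2)^2$, and Green's formula gives
$$\iint_{\mathbb D}\frac{|w'|^2}{(1-|w|^2)^2}\log\frac1{|q|}\,dA<\infty.$$
By Montel's theorem, $(1-|w|^2)|J'(w)|/(1+|J(w)|^2)$ is bounded on $\mathbb D$. Hence $g$ has bounded Ahlfors–Shimizu characteristic.

By Cantor's theorem [Ca], a function of bounded characteristic in $\mathbb D$ with integer Taylor coefficients is rational. So $g$ is rational, and its growth as $q\to1$ shows that $S$ and $T$ are finite. Comparing the numerators of $1+g$ and $\prod_S(1-q^s)^{-1}$ in lowest terms gives $\prod_T(1-q^t)+q^a=1$. The solution is therefore trivial. ∎

### 5.2. There are no solutions in several variables

Let $\Gamma$ be a totally ordered abelian group, generated by an element $a>0$ and a set $T$ of positive elements. Assume that only finitely many elements of $T$ lie below any given element of $\Gamma$. Let $\Sigma$ be the semigroup generated by $a$ and $T$.

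By Neumann's lemma, $g$ and the series (11) make sense as formal series with exponents in $\Sigma\cup\{0\}$. They define an even function $\phi$ on $\Gamma$ as before.

**Proposition 7.** *If $\phi$ is positive definite, then $\Gamma$ is cyclic.*

*Proof.* **Step 1: finite generation.** This step uses prediction on ordered groups, in the spirit of Helson and Lowdenslager [HL]. Let $\prec$ be any group order on $\Gamma$ for which the hypotheses on $a$ and $T$ hold. We claim that $\Sigma$ lies in the semigroup generated by a finite set $\Lambda$ of $\prec$-positive elements.

Project $v_0$ onto the closed span of $\{v_\gamma:\gamma\succ0\}$. Approximate the projection by a finite sum $\sum c_kv_{\lambda_k}$ with all $\lambda_k\succ0$, with error less than $\phi(0)^{-1/2}$. Then
$$\Big|\phi(\gamma)-\sum_kc_k\phi(\gamma-\lambda_k)\Big|<1\qquad(\gamma\succ0).$$
Let $\Lambda$ consist of $a$, the $\lambda_k$, and all $t\in T$ with $t\preceq\max\lambda_k$.

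We treat $t\in T\setminus\Lambda$ by induction. If $t$ is a sum of two or more elements of $\{a\}\cup T$, the induction hypothesis applies to them. Otherwise (11) gives $\phi(t)=-1$. Then $\phi(t-\lambda_k)\ne0$ for some $k$, so $t-\lambda_k\in\Sigma$, and the induction hypothesis applies to its summands. This proves the claim.

**Step 2: specializing the exponents.** Apply Step 1 to the original order. It shows that $\Gamma\cong\mathbb Z^r$ for some $r$. Consider the closed convex cone
$$\mathcal C=\{\ell\in\operatorname{Hom}(\Gamma,\mathbb R):\ell\ge0\text{ on }\Sigma\}.$$
It has nonempty interior, because $0$ is not in the convex hull of $\Lambda$.

For $\ell$ in the interior, $\ell(\gamma)\ge\delta\|\gamma\|$ on $\Sigma$ for some $\delta>0$. Since $\phi$ is bounded, the substitution $q^\gamma=e^{-\ell(\gamma)z}$ turns $g$ and $h$ into functions $g_\ell,h_\ell$ holomorphic for $\operatorname{Re}z>0$. Moreover
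$$2\operatorname{Re}h_\ell(z)=\sum_{\gamma\in\Gamma}\phi(\gamma)\,e^{-|\ell(\gamma)|\operatorname{Re}z}\,e^{-i\ell(\gamma)\operatorname{Im}z}\ge0,$$
because the summand is a summable product of positive definite functions.

The equation $g_\ell=J(e^{-\ell(a)z-h_\ell})$ holds for large $\operatorname{Re}z$, and hence on the whole half-plane. At $z=1/\ell(a)$ it gives
$$\prod_{t\in T}\big(1-e^{-\ell(t)/\ell(a)}\big)^{-1}\le eJ(1/e).\tag{13}$$

**Step 3: the cone is a half-space.** Let $\ell\in\mathcal C$ have $\ell(a)>0$. It is a limit of interior points, so (13) holds for every finite subproduct. Thus $\ell$ is positive on $T$, and $\{t\in T:\ell(t)\le X\}$ is finite for every $X$.

Take any $\ell'\in\operatorname{Hom}(\Gamma,\mathbb R)$. Order $\Gamma$ lexicographically by $\ell$, then by $\ell'$, then by the original order. Step 1 applies to this order. For small $\delta>0$, the form $\ell+\delta\ell'$ is nonnegative on the resulting finite set $\Lambda$, so it lies in $\mathcal C$. Since $\ell'$ is arbitrary and $\mathcal C$ is convex, $\ell$ is an interior point.

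So $\mathcal C$ meets the half-space $\{\ell:\ell(a)>0\}$ in a nonempty open and closed subset, and therefore contains it. Every $t\in T$ is then proportional to $a$, so $r=1$. ∎

### 5.3. Compactness

Suppose $(S_j,T_j,a_j)$, $j\ge1$, are nontrivial solutions, no two equivalent under dilation. Fix a nonprincipal ultrafilter on the indices. Limits and the phrase "almost all $j$" refer to it. We work in the ordered ultrapower of $\mathbb Z$, with $a=(a_j)$.

**The first scale.** Let $T$ consist of the classes $(t_j)$ with $t_j\in T_j$ and $t_j/a_j$ bounded. Let $\Gamma$ be the group generated by $a$ and $T$.

By (12), every $t\in T_j$ satisfies $t\gg a_j$, and $|T_j\cap[1,Ka_j]|$ is bounded in terms of $K$. So the hypotheses of §5.2 hold. Each coefficient of (11) in this range depends only on boundedly many additive relations. Hence, for each $\gamma\in\Gamma$, we have $\phi(\gamma)=\phi_j(\gamma_j)$ for almost all $j$.

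Thus $\phi$ is positive definite, and Proposition 7 gives $\Gamma=\mathbb ZD$ with $D=(D_j)>0$. Write $a=a^*D$ and $T=DT^*$. For each $K$ and almost all $j$,
$$a_j=D_ja^*,\qquad T_j\cap[1,KD_j]=D_j\big(T^*\cap[1,K]\big).\tag{14}$$
So $(a^*,T^*)$ satisfies (1) to every order, for some set $S^*$.

Suppose this solution is nontrivial. Apply Lemma 6 to it, and choose $c_1,\dots,c_K$ with $\|v_0-\sum c_kv_k\|<\frac12\phi(0)^{-1/2}$. This norm depends only on the values of its positive definite function on $[0,K]$. By (14) and Cauchy–Schwarz, for almost all $j$,
$$\Big|\phi_j(n)-\sum_{k=1}^Kc_k\phi_j(n-kD_j)\Big|<\tfrac12\qquad\text{for all }n.$$
The function $\tilde\phi_j$ of the dilate $(D_ja^*,D_jT^*)$ satisfies the same inequality.

If $T_j\ne D_jT^*$, let $n>KD_j$ be the least integer where they differ. By (11), $\phi_j$ and $\tilde\phi_j$ agree on $[0,n)$ and differ by $1$ at $n$. This contradicts the two inequalities. So almost all our solutions are dilates of a single one, contrary to assumption.

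Therefore the limit solution is trivial. This means that $a_j\in T_j$ for almost all $j$, and that $N_j=\min(T_j\setminus\{a_j\})$ satisfies $N_j/a_j\to\infty$.

**The second scale.** Put $G_j=\prod_{t\in T_j\setminus\{a_j\}}(1-q^t)^{-1}$. The function (11) of the $j$th solution is $h^{(j)}=\Psi(q^{a_j},\log G_j)$, where
$$\Psi(x,y)=\log16+\log(1-x)-y+\psi\Big(\frac{xe^y}{1-x}\Big)=\sum_{k,m\ge0}A_{k,m}x^my^k.$$
We need two facts.

*(a) For fixed $k$, $A_{k,m}\to0$ as $m\to\infty$.*

On $\mathbb D$ we have $\operatorname{Re}\frac x{1-x}>-\frac12$. So for $y$ in a small fixed disc about $0$, the function $xe^y/(1-x)$ omits $-1$. By subordination, $\Psi(\cdot,y)$ is holomorphic on $\mathbb D$ with $\operatorname{Re}\Psi\ge0$. The inequality
$$|x|/4\le\Big|\frac{xe^y}{1-x}\Big|\le J\big(|x|e^{-\operatorname{Re}\Psi}\big)$$
gives $\operatorname{Re}\Psi\ll1$. So the functions $\Psi(\cdot,y)$ are bounded in the Hardy space $H^2$. Cauchy's formula in $y$ gives $\sum_m|A_{k,m}|^2<\infty$.

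*(b) For almost all $j$, $|T_j\cap[1,KN_j]|$ is bounded in terms of $K$.*

Drop the index $j$, and assume $N\ge a$. The functions $h$ and $\tilde h=\Psi(q^a,0)$ map $\mathbb D$ into the right half-plane and agree modulo $q^N$. Fix $q_0$ with $|q_0|^N=\frac12$. Map the half-plane conformally onto $\mathbb D$ so that $h(q_0)$ and $\tilde h(q_0)$ become $\pm z$. Schwarz's lemma, applied to half the difference of the two composites, gives $|z|\le\frac12$. So $h(q_0)$ and $\tilde h(q_0)$ are at bounded hyperbolic distance.

Schottky's theorem, in Ahlfors's form [Ah], says that a holomorphic $F$ on $\mathbb D$ omitting $0$ and $1$ satisfies
$$\log|F(z)|\le\big(7+\log^+|F(0)|\big)\frac{1+|z|}{1-|z|}.$$
Apply it on the half-plane to $u\mapsto-J(q_0^ae^{-u})$ and to its reciprocal, with base point $\tilde h(q_0)$. Since $\frac12\le|q_0^a|<1$, we get
$$\big|\log|G(q_0)|\big|\ll1+\big|\log|1-q_0^a|\big|.$$
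The right side has bounded mean square on the circle $|q_0|^N=\frac12$. The coefficient of $q^t$ in $\log G$ is at least $1$ for $t\in T\setminus\{a\}$. So Parseval's identity gives $\sum_{t\in T}4^{-t/N}\ll1$, which proves (b).

Now redefine $T$ to consist of the classes $(t_j)$ with $t_j\in T_j$ and $t_j/N_j$ bounded, and let $\Gamma$ be the group it generates. By (b), the hypotheses of §5.2 hold. We claim that $\phi(\gamma)=\lim\phi_j(\gamma_j)$ for all $\gamma\in\Gamma$.

Let $0<\gamma\le KN$, where $N=(N_j)$. Then
$$\phi_j(\gamma_j)=\sum_{k\le K}\ \sum_{\nu\le\gamma_j}A_{k,(\gamma_j-\nu)/a_j}\,[q^\nu](\log G_j)^k,$$
where $A_{k,m}=0$ for nonintegral $m$. By (b), only boundedly many exponents $\nu$ have a nonzero coefficient in $(\log G_j)^k$. For almost all $j$, these exponents and coefficients match those of the formal series over $\Gamma$.

The terms in which $\gamma-\nu$ is an ordinary integer multiple of $a$ add up to $\phi(\gamma)$. In every other term, $(\gamma_j-\nu_j)/a_j$ is nonintegral or tends to infinity, so the term tends to $0$ by (a). This proves the claim.

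So $\phi$ is positive definite, and $\Gamma$ is cyclic by Proposition 7. But $\Gamma$ contains $a>0$ and $N$, with $N>ka$ for every integer $k$. This contradiction proves Theorem A. ∎
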